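# Locally planar triangulations are polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every triangulation of the orientable surface of genus g whose noncontractible cycles have length at least Cg log²(2g) embeds in ℝ³ with flat triangles. For nonorientable surfaces, sufficiently large edge-width gives such an embedding in ℝ⁴. The threshold must grow with the genus: there are orientable triangulations of edge-width c log g with no flat embedding even in ℝ⁴.

## 1. Introduction

A *triangulation* is a finite simplicial complex homeomorphic to a connected surface, closed unless stated otherwise. A *realization* in ℝᵈ is an injective map that is affine on each simplex. Realizations survive small perturbations, so their vertices can be put in general position. The *edge-width* is the length of a shortest noncontractible cycle. For triangulations it equals the face-width, or representativity. We write S_g for the orientable surface of genus g.

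### Previous results

- Every triangulation of the sphere is realizable in ℝ³, by Steinitz's theorem. So is every triangulation of the torus, as conjectured by Grünbaum and proved by Archdeacon, Bonnington and Ellis-Monaghan [1].
- For g = 2, 3, 4, all vertex-minimal triangulations of S_g are realizable in ℝ³. This is work of Lutz, of Bokowski, and of Hougardy, Lutz and Zelke; see [10].
- Bokowski and Guedes de Oliveira [4] found a triangulation of S₆ that is not realizable in ℝ³. Schewe [16] found examples for every g ≥ 5.
- Every triangulation of the projective plane is realizable in ℝ⁴ (Barnette [3]; see also Brehm and Schild [5]). Every triangulated surface is realizable in ℝ⁵ by general position.

These results leave open whether, on a fixed surface, nonrealizability is always caused by short noncontractible cycles.

> **Problem.** Is every triangulation of S_g of sufficiently large edge-width realizable in ℝ³?

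To my knowledge this was not known for any g ≥ 2.

### New results

**Theorem A.** Let g ≥ 1. Every triangulation of S_g of edge-width at least 1.2·10⁷ g ln²(24g) is realizable in ℝ³.

**Theorem B.** Let Σ ⊂ ℝᵈ be a smooth closed connected surface other than a sphere, and let ε > 0. Every triangulation of Σ of sufficiently large edge-width has a realization within Hausdorff distance ε of Σ. In particular, on each nonorientable surface, all triangulations of sufficiently large edge-width are realizable in ℝ⁴.

**Theorem C.** There is c > 0 such that, for all large g, some triangulation of an orientable surface of genus at most g has edge-width at least c ln g and is not realizable in ℝ⁴.

Thus, in both ℝ³ and ℝ⁴, the least edge-width that forces realizability for orientable genus at most g lies between Ω(log g) and O(g log² g). I do not close this gap, or decide whether all triangulations of genus 2, 3 and 4 are realizable. Theorem C also shows that 5 is the least dimension in which all triangulated surfaces can be realized.

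An *h-fold cut system* in a triangulation of S_g is a family of gh pairwise vertex-disjoint cycles C_{i,j}, for 1 ≤ i ≤ g and 1 ≤ j ≤ h, such that:

- for each i, the cycles C_{i,1}, …, C_{i,h} are freely homotopic;
- C_{1,1}, …, C_{g,1} are independent in H₁(S_g; ℤ₂), or equivalently have connected complement.

**Theorem D.** Let g, h ≥ 1. Every triangulation of S_g of edge-width at least 10⁶ gh ln²(2gh) has an h-fold cut system.

Taking h = 2d+1 and the middle cycle of each class gives g planarizing cycles at pairwise distance at least d. The best explicit bounds I know of are Thomassen's 8(d+1)(2^g−1) for such cycles [18], and the bound O(g·2^g·(2g−1)!!) of Clinch et al. [6] for h = 2.

### Method

Nevo and Tarabykin [14] find spanning cylinders in the irreducible triangulations of the torus and extend them along vertex splits. We follow their scheme. It does not apply directly to realizations, since it is unclear whether these survive vertex splits [10]. We apply it instead to cut systems, which amount to g disjoint cylinders and which certify realizability.

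No list of irreducible triangulations is available in general genus. In its place we use a bound on the size of those that are irreducible for a given edge-width [7]. The complement of the cylinders is then realized on a convex polytope, and each cylinder becomes a thin tunnel through it.

## 2. Cut systems: proof of Theorem D

A *vertex split* is the inverse of an edge contraction between two triangulations of the same surface.

**Lemma 1 (extension).** If T has an h-fold cut system, so does every triangulation obtained from T by a vertex split.

*Proof.* Let v be split into the edge vv′. At most one cycle of the system contains v. Each of the two neighbours of v on it is adjacent to v or v′ after the split. So we can replace v by a path within {v, v′}. The cycles remain disjoint. The contraction is a homotopy equivalence taking the new cycles to the old ones, so both conditions persist. ∎

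A triangulation is *k-irreducible* if it has edge-width at least k and no edge contraction gives a triangulation of the same surface with edge-width at least k. Every triangulation of edge-width at least k arises from a k-irreducible one by vertex splits. We use two known theorems.

**Size bound** (Delecroix, Fontaine and de Mesmay [7, Theorem 1.1]). A k-irreducible triangulation of S_g has at most 966k²g edges.

For a closed curve D, let cr(T,D) be the number of times D meets the graph of T. Let i(γ,D) be the minimum number of intersections between curves freely homotopic to γ and to D.

**Disjoint cycles theorem** (a special case of Schrijver [17]). Let γ₁, …, γ_s be disjoint noncontractible simple closed curves on the surface triangulated by T. Suppose that cr(T,D) > Σ_j i(γ_j,D) for every closed curve D meeting the graph of T. Then T has pairwise vertex-disjoint cycles freely homotopic to γ₁, …, γ_s.

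The next lemma is the exponential-shift clustering of Miller, Peng and Xu [11], as analysed by Filtser [8].

**Lemma 2.** Let G be a connected graph on n ≥ 3 vertices, and let ρ ≥ 1. Then G has a spanning forest whose trees have diameter at most 8ρ ln n, such that every ball of radius ρ in G meets at most 6 ln n trees.

*Proof.* Give the vertices u independent exponential variables δ_u of mean 2ρ. Assign each vertex v to the centre u maximizing the score δ_u − dist(u,v). Almost surely there are no ties.

If v is assigned to u, then so is every vertex on a shortest u–v path, by the triangle inequality. Also dist(u,v) ≤ δ_u. Hence each cluster has a spanning tree of radius at most δ_u. The probability that some δ_u exceeds 4ρ ln n is at most 1/n.

Fix v and put t = ⌈5 ln n⌉ ≤ 6 ln n. We may assume t < n. If the cluster of u meets the ρ-ball about v, then the score of u at v is within 2ρ of the largest score at v. Condition on the (t+1)-st largest score s and on the set of t centres with larger scores. By memorylessness, each of these t scores independently exceeds s + 2ρ with probability at least 1/e. So the ball meets more than t clusters with probability at most (1−1/e)^t ≤ n⁻².

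The total failure probability is at most 2/n < 1. ∎

**Lemma 3.** Let Φ be a spanning forest in a triangulation of S_g. There are g disjoint simple closed curves with connected complement, each of which avoids Φ and crosses every other edge at most twice.

*Proof.* Let e₁, …, e_m be the edges outside Φ. For 0 ≤ j ≤ m, take a thin regular neighbourhood X_j of Φ ∪ e₁ ∪ … ∪ e_j, each in the interior of the next. Choose them so that ∂X_j crosses each of e_{j+1}, …, e_m twice and meets the graph nowhere else.

Both X₀ and the complement of X_m are unions of discs. The surface X_j arises from X_{j−1} by adding a collar and one band. By orientability, the region between their boundaries consists of annuli and one pair of pants. So the components of all the ∂X_j cut S_g into pieces of genus zero.

Form the connected multigraph with a vertex for each piece and an edge for each curve. If it has V vertices and E edges, then 2−2g = 2V−2E. Hence exactly E−V+1 = g edges lie outside a spanning tree. Take the corresponding curves. ∎

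*Proof of Theorem D.* Put x = 2gh and k = ⌈10⁶ gh ln²x⌉, so that k ≤ 10⁶x². By Lemma 1 we may assume that T is k-irreducible. By the size bound, its number n of vertices satisfies

ln n ≤ ln 966 + 2 ln 10⁶ + 5 ln x ≤ 55 ln x.

Put ρ = ⌊24gh ln n⌋ + 1 ≤ 25gh ln n. Then

ρ + 8ρ ln n ≤ 225 gh ln²n < k.  (1)

Take the forest Φ of Lemma 2 and the curves γ₁, …, γ_g of Lemma 3. We verify Schrijver's condition for h parallel copies of each γ_i. It is trivial when D is contractible or cr(T,D) is infinite.

Otherwise, slide each intersection of D with the graph to an end of its edge. Since the faces are triangles, D is homotopic to a closed walk of length ℓ ≤ cr(T,D). As ℓ ≥ k > ρ, this walk divides into at most 2ℓ/ρ pieces of length at most ρ. Each piece meets at most 6 ln n trees of Φ.

Modify each piece as follows. From its first vertex, travel within the current tree to the last vertex of the piece in that tree. Then take the next edge of the piece, and repeat. Each replaced subwalk forms, with its replacement, a closed walk of length less than k, by (1). So the homotopy class is unchanged.

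Each piece now uses fewer than 6 ln n edges outside Φ. Each such edge crosses γ₁ ∪ … ∪ γ_g at most 2g times. Therefore

h Σ_i i(γ_i,D) ≤ h · (2ℓ/ρ) · 6 ln n · 2g < ℓ ≤ cr(T,D).

Schrijver's theorem now gives the cut system. ∎

## 3. Scaffolds: proof of Theorem B

We first recall a classical drawing lemma, with a proof by vertex splitting.

**Lemma 4.** Let D be a triangulated disc. Map ∂D homeomorphically, and linearly on edges, onto the boundary of a convex polygon. Suppose no interior edge has both ends on one side of the polygon. Then the map extends to a realization of D onto the polygon.

*Proof.* Induct on the number of triangles. If ∂D has a chord, cut along it and treat the two convex pieces. If there is a nonfacial 3-cycle other than ∂D, delete its interior, draw the rest, and then draw its interior.

Assume neither occurs. If no two interior vertices are adjacent, D is a triangle or a wheel, and the claim is clear. Otherwise contract an edge vv′ with both ends interior, and draw the resulting disc. The rays from v to the two common neighbours of v and v′ bound two sectors. Move v′ slightly away from v along the bisector of its own sector.

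The old triangles keep their orientations, and the two new triangles are positively oriented. The map is a homeomorphism on the boundary, so by degree it is a homeomorphism. ∎

A *map* on a compact surface M is an embedded simple graph H ⊇ ∂M whose closed faces are discs bounded by cycles, any two meeting in an edge, a vertex, or not at all. A *scaffold* is a map with positions p: V(H) → ℝᵈ satisfying the two conditions below. Here [F] is the convex hull of the positions of the vertices in F.

- **(S1)** For each face F, some affine map π_F: ℝᵈ → ℝ² takes its vertices, in cyclic order, to the corners of a strictly convex polygon.
- **(S2)** For distinct faces F and F′, we have [F] ∩ [F′] = [F ∩ F′].

Filling a fixed frame face by face is the approach of [1]. Here the faces need not be flat. This matters because it lets H be cubic, which is impossible for a polyhedron of positive genus with flat, strictly convex faces.

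A triangulation T of M *contains* H if they agree on ∂M and some homeomorphism of M fixing ∂M takes H onto a subgraph of T, with vertices going to vertices.

**Lemma 5.** If T contains a scaffold H, then T has a realization in ⋃_F [F] that extends p.

*Proof.* Choose a copy of H in T with the fewest edges. Each edge e of H is represented by a path P_e, and each face F by a triangulated disc D_F. If e is an edge of F, no interior edge of D_F joins two vertices of P_e. Otherwise we could shorten P_e by an isotopy across part of D_F.

Place the vertices of each P_e in order along the segment [e]. By (S1) and Lemma 4, the projection of ∂D_F under π_F extends to a plane realization of D_F. Lift each interior vertex to any preimage in [F]. This defines a map q, affine on simplices, that is injective on each D_F and satisfies q(D_F) ⊆ [F].

Suppose q(x) = q(y), with x ∈ D_F, y ∈ D_{F′} and F ≠ F′. By (S2), this point equals q(z) for some z ∈ D_F ∩ D_{F′}. Injectivity on the two discs gives x = z = y. ∎

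*Proof of Theorem B.* There is a realized triangulation K of Σ, arbitrarily fine and close to Σ, in which the star of each vertex v maps injectively to a plane under an orthogonal projection π_v. To get one, take a smooth triangulation whose stars embed under tangent projections, and then the secant approximation on a suitable fine subdivision. Secant maps approximate in the C¹ sense, and embeddings are stable under such approximation [13, §§8–10].

Fix a small η > 0. On each edge at v, mark the point whose image under π_v is at distance η from π_v(v). Join consecutive marked points around v, and keep the middle part of each edge of K. This gives a cubic map H. Its faces are a flat, strictly convex hexagon in each triangle of K, and a face F_v around each vertex v.

The vertices of F_v project in order onto a circle, so (S1) holds. Condition (S2) is clear for two hexagons. For small η, the hull [F_v] can meet only the hexagons in the star of v. The map π_v is injective on each of these, and its image meets the polygon π_v[F_v] only in their common side. So H is a scaffold.

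Robertson and Seymour [15] proved that every graph embedded in Σ with sufficiently large face-width contains H as a surface minor; see also [12, §5.9]. Since H is cubic, such a graph contains a subdivision of H, up to a homeomorphism of Σ. Lemma 5 gives a realization that lies in the union of the hulls and meets each of them. If K is fine and close enough, it is within distance ε of Σ.

The last assertion follows because every closed surface embeds smoothly in ℝ⁴. ∎

## 4. Tunnels: proof of Theorem A

Call a triangulated annulus A *wide* if all its noncontractible cycles have length at least 6 and it has ten disjoint noncontractible cycles C₀, …, C₉, in this order, with ∂A = C₀ ∪ C₉. The next lemma is a standard rerouting argument from graph minor theory.

**Lemma 6.** In a wide annulus one can choose C₁, …, C₈ and six disjoint C₀–C₉ paths so that each path meets C₀, …, C₉ in order, each in one subpath. On C₀ and C₉ these subpaths are single vertices.

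*Proof.* Cone off both boundary cycles. In the resulting triangulated sphere, a minimal vertex set separating the two apices induces a cycle separating them. That cycle has at least six vertices. Menger's theorem therefore gives six disjoint paths meeting ∂A only at their ends. Choose the cycles and paths so that their union has the fewest edges.

A *link* is a nontrivial subpath of one of the paths that has its ends on the cycles and has no edge or inner vertex on them. No link has both ends on the same C_i. Otherwise 1 ≤ i ≤ 8, and we could replace one arc of C_i by the link while keeping the cycle noncontractible. The discarded arc has an edge on no path, since the paths are disjoint and acyclic. The union would shrink.

So every link joins consecutive cycles. If the lemma fails, some path P contains a *peak* Z: a link from C_{i−1} to C_i, a possibly trivial subpath of C_i, and a link back to C_{i−1}. Choose a peak with i minimal. Then i ≥ 2.

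The peak and an arc α of C_{i−1} bound a disc between the two cycles. Extend Z at both ends for as long as P follows α. Let α′ be the remaining subarc of α. Some inner vertex of α′ lies on a path, since otherwise rerouting P along α′ would shrink the union.

Take the maximal subpath of that path which lies in C_{i−1} and contains this vertex. It lies in the interior of α′. Neither adjacent link can go to C_i, because it would enter the disc and have to meet Z. So both go to C_{i−2}, giving a lower peak. This is a contradiction. ∎

Label the paths by j ∈ ℤ₆ in cyclic order. For 0 ≤ i ≤ 8 and j ≡ i (mod 2), call the link of path j between C_i and C_{i+1} the *spoke* (i,j). Take the union of the cycles and spokes, and suppress the vertices of degree two outside ∂A.

The result is a map W contained in A. Each of C₁, …, C₈ has become a hexagon whose vertices have spokes alternately to the previous and the next cycle. *Layer i*, between C_i and C_{i+1}, has three faces.

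**Lemma 7 (tunnel).** Let F and F′ be disjoint facets of a convex 3-polytope Q. Identify the boundary cycles of a wide annulus A with ∂F and ∂F′, so that replacing these two facets by A gives an orientable surface. Then there are nonempty open subsets U and U′ of the relative interiors of F and F′ with the following property. For all a ∈ U, a′ ∈ U′ and every neighbourhood N of the segment aa′, the identification extends to a realization of A in F ∪ F′ ∪ N.

*Proof.* Let U and U′ be the open triangles spanned by the ends of the spokes on C₀ and on C₉. By Lemma 5, it suffices to make W a scaffold with all hulls in F ∪ F′ ∪ N.

**Normalization.** Let f and f′ be affine functions, nonnegative on Q, that vanish on Q exactly in F and F′ respectively. Let l₁ and l₂ be independent affine functions vanishing on the line aa′. Since f+f′ > 0 on Q, the projective transformation (l₁, l₂, f)/(f+f′) preserves convex hulls within Q. So it preserves realizability there. We may therefore assume that F is at height 0, F′ is at height 1, and aa′ lies on the vertical axis.

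Direct C₀ and C₉ by increasing j. Exactly one of them agrees with the boundary orientation of A. By the orientability hypothesis, exactly one agrees with the boundary orientation of its facet in ∂Q. Seen from above, the two facets have opposite orientations. So C₀ and C₉ run in the same sense, say counterclockwise.

**Directions.** For even j, let u⁰_j and u⁸_j in ℝ² be the horizontal positions of the ends of path j on C₀ and C₉. We choose vectors uⁱ_j, for 1 ≤ i ≤ 7 and j ≡ i (mod 2), such that u³ = u⁵ and

(∗) whenever |i−i′| = 1, each vector u^{i′}_j is a strictly positive combination of the independent vectors uⁱ_{j−1} and uⁱ_{j+1}.

We take uⁱ_j to be the unit vector of argument φ_i + jπ/3, with the φ_i chosen as follows.

Let θ₀ < θ₂ < θ₄ < θ₀+2π be the arguments of the u⁰_j. All three gaps are less than π because a ∈ U. So the three numbers θ_j − jπ/3 differ pairwise by less than 2π/3. Choose φ₁ at distance less than π/3 from all three. This gives (∗) for the indices 0 and 1.

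Choose φ₇ in the same way from u⁸, and add a multiple of 2π so that |φ₇−φ₁| ≤ π. Pass from φ₁ to φ₇ in four equal steps, through φ₂, then φ₃ = φ₄ = φ₅, then φ₆. Each step is at most π/4 < π/3, so (∗) holds throughout.

**Positions.** Let η > 0 be small. Keep ∂A fixed and place the spokes as follows.

- For 0 ≤ i ≤ 3, spoke (i,j) joins (η^{2i}uⁱ_j, 0) on C_i to (η^{2i+1}uⁱ_j, 0) on C_{i+1}.
- Spoke (4,j) joins (η⁸u⁴_j, 1/3) on C₄ to (η⁸u⁴_j, 2/3) on C₅.
- For 0 ≤ i ≤ 3, spoke (8−i,j) joins (η^{2i}u^{8−i}_j, 1) on C_{9−i} to (η^{2i+1}u^{8−i}_j, 1) on C_{8−i}.

The hulls in layers 0–2 lie in F, and those in layers 6–8 lie in F′. Those in layers 3–5 lie in N ∩ Q when η is small.

**Condition (S1).** Project layers 0–3 vertically. By (∗), the cycles C₀, …, C₄ become polygons that are star-shaped about the origin. For 1 ≤ i ≤ 4, the points of C_i have norm between constant multiples of η^{2i} and η^{2i−1}. So these polygons are strictly nested. The spokes are radial, and we obtain a plane drawing of these layers.

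Consider the face of layer i ∈ {1,2,3} between spokes j−1 and j+1. In the basis η^{2i}uⁱ_{j−1}, η^{2i}uⁱ_{j+1}, its vertices project to

(η,0), (1,0), η⁻¹(α,β), (0,1), (0,η), η²(γ,δ).

Here α, β, γ, δ are positive by (∗) and do not depend on η. This hexagon is strictly convex as soon as α+β > η and η(γ+δ) < 1. In layer 0, the third vertex is replaced by the inner vertices, if any, of an arc of the convex polygon ∂F. That face is again strictly convex. Layers 5–8 are symmetric.

For odd j, let G_j be the face of layer 4 between spokes j−1 and j+1. Since u³ = u⁵, projection along the horizontal vector u³_j takes its vertices to

(0,0), (t,1/3), (t,2/3), (0,1), (−t,2/3), (−t,1/3),

with t > 0. This hexagon is strictly convex.

**Condition (S2).** Call the faces of layers 0–3 *lower* and those of layers 5–8 *upper*. A lower face has a strictly convex vertical projection. So the part of its hull above a side of that projection is exactly the corresponding edge. Together with the plane drawing, this proves (S2) for two lower faces.

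The hull [G_j] projects vertically onto the triangle with corners η⁷u³_j and η⁸u⁴_{j±1}. This triangle lies inside the projection of C₄ and meets that polygon only in the two sides at η⁷u³_j. Hence it meets the projection of a lower face only in the projection of their common edge, if they have one. This proves (S2) for G_j and a lower face.

Two of these three triangles meet only in a point η⁸u⁴_j. Above that point, both hulls consist of their common vertical spoke.

Upper faces are handled symmetrically. Finally, lower hulls have height at most 1/3 and upper hulls have height at least 2/3, so they are disjoint. ∎

*Proof of Theorem A.* By Theorem D, T has a 12-fold cut system. Disjoint homotopic noncontractible simple closed curves cobound an annulus. So the twelve cycles of each class can be ordered C₋₁, C₀, …, C₁₀ within an annulus bounded by the first and last. These g annuli are disjoint. Indeed, their boundaries are disjoint, and by homological independence no cycle of one class lies in the annulus of another.

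Any chord of C₀ lies between C₋₁ and C₁, and lets us replace C₀ by a shorter homotopic cycle on a subset of its vertices. So we may assume that C₀, and likewise C₉, is induced. Let A_i be the annulus between C₀ and C₉ in class i. It is wide.

Let P be the closure of the complement of A₁ ∪ … ∪ A_g. It is connected, so by Euler characteristic it is a sphere with 2g holes. Cap each hole with one face. The boundary cycles are disjoint, induced and of length at least 6. Hence any two faces meet in an edge, a vertex, or not at all, and the graph is 3-connected.

By Steinitz's theorem, this map is the boundary of a convex polytope Q. This realizes P. The holes correspond to pairwise disjoint facets F_i and F_i′.

Apply Lemma 7 to each A_i. Choose the points a_i ∈ U_i and a_i′ ∈ U_i′ successively so that the segments a_i a_i′ are disjoint. This is possible because a_i′ need only avoid the planes spanned by a_i and an earlier segment. Those planes meet the interior of Q, so none contains F_i′.

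Choose disjoint neighbourhoods N_i of the segments that avoid P and the hole facets of other indices. The sets F_i ∪ F_i′ ∪ N_i are pairwise disjoint, and each meets P only in ∂F_i ∪ ∂F_i′. So the realizations of P and the A_i together realize T. ∎

## 5. The lower bound: proof of Theorem C

Newman [19] used order types and the van Kampen–Flores theorem to show that random complexes with n^{1+ε} triangles are not realizable in ℝ⁴. We need only O(n) triangles, which permits logarithmic girth. For this we apply a geometric selection lemma to a sparse random hypergraph, in the spirit of [9]. We then complete the complex to a surface.

**Lemma 8.** There is ε ∈ (0,1) such that any n ≥ 7 points in general position in ℝ⁴ contain disjoint sets Y₁, …, Y₆, each of size at least εn, with the following property. For all choices y_i ∈ Y_i, the triangles y₁y₂y₃ and y₄y₅y₆ intersect.

*Proof.* Divide the points into seven nearly equal parts. The same-type lemma of Bárány and Valtr [2] gives subsets Y₁, …, Y₇, each containing at least an absolute positive fraction of its part, such that all transversals have the same order type.

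By the van Kampen–Flores theorem, any seven points in general position in ℝ⁴ span two vertex-disjoint triangles that intersect. Whether two such triangles intersect depends only on the signs in the affine dependence of their six vertices, and hence only on the order type. Relabel the sets accordingly. ∎

*Proof of Theorem C.* Put λ = 16/ε³ and L = ⌊ln n/(2 ln λ)⌋, with n large. Choose each triple of an n-element set independently with probability λ/n². With probability tending to 1, the following three statements hold.

1. At most λn triples are chosen.
2. Any three disjoint sets of size at least εn have at least 8n chosen transversals. The expected number is at least 16n, so Chernoff's bound gives failure probability at most e^{−2n}. There are at most 4ⁿ choices of the sets.
3. The vertex–triple incidence graph has fewer than n cycles of length at most 2L. The expected number of length 2j is at most n^{2j}(λ/n²)^j = λ^j, and these bounds sum to at most 2√n.

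Delete a triple from each of these short cycles. Any three disjoint sets of size at least εn still have a transversal triple. By Lemma 8 and perturbation to general position, the complex formed by the remaining triangles is not realizable in ℝ⁴. Hence some connected component X is not realizable.

Two triangles of X share at most one vertex. So X deformation retracts onto its incidence graph, which has girth greater than 2L. It follows that every closed walk of length at most L is contractible in X.

Orient the triangles of X, and choose a cyclic order of the triangles at each vertex. This defines a cellular embedding of the graph of X in an orientable surface, in which every triangle of X is a face. The graph has at most 3λn edges, so the genus is at most 3λn/2.

Triangulate each remaining face as follows. Let v₁⁰, …, v_m⁰ be its boundary walk, where m ≥ 3. Insert L concentric cycles v₁^r, …, v_m^r of new vertices, for 1 ≤ r ≤ L. For 0 ≤ r < L, add the triangles

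v_i^r v_{i+1}^r v_i^{r+1} and v_{i+1}^r v_i^{r+1} v_{i+1}^{r+1}.

Cone off the innermost cycle with a new apex. The result is a simplicial triangulation T containing X. So T is not realizable in ℝ⁴, and in particular it is not a sphere.

A cycle of length at most L through an apex stays inside one open face of the embedding, and is contractible. A cycle of length at most L avoiding the apices is homotopic, via v_i^r ↦ v_i⁰, to a closed walk in X of length at most L. It too is contractible. Thus T has edge-width greater than L.

Taking n = ⌊g/(2λ)⌋ gives genus at most g and edge-width at least c ln g. ∎

## References

1. D. Archdeacon, C. P. Bonnington, J. A. Ellis-Monaghan, How to exhibit toroidal maps in space, *Discrete Comput. Geom.* 38 (2007).
2. I. Bárány, P. Valtr, A positive fraction Erdős–Szekeres theorem, *Discrete Comput. Geom.* 19 (1998).
3. D. Barnette, All triangulations of the projective plane are geometrically realizable in E⁴, *Israel J. Math.* 44 (1983).
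4. J. Bokowski, A. Guedes de Oliveira, On the generation of oriented matroids, *Discrete Comput. Geom.* 24 (2000).
5. U. Brehm, G. Schild, Realizability of the torus and the projective plane in ℝ⁴, *Israel J. Math.* 91 (1995).
6. K. Clinch, S. Dewar, N. Fuladi, M. Gorsky, T. Huynh, E. Kastis, A. Nakamoto, A. Nixon, B. Servatius, Triangulated spheres with holes in triangulated surfaces, arXiv:2410.04450.
7. V. Delecroix, O. Fontaine, A. de Mesmay, On the size of k-irreducible triangulations, arXiv:2603.20030.
8. A. Filtser, Scattering and sparse partitions, and their applications, *ICALP* 2020.
9. J. Fox, M. Gromov, V. Lafforgue, A. Naor, J. Pach, Overlap properties of geometric expanders, *J. Reine Angew. Math.* 671 (2012).
10. S. Hougardy, F. H. Lutz, M. Zelke, Surface realization with the intersection segment functional, arXiv:math/0608538.
11. G. L. Miller, R. Peng, S. C. Xu, Parallel graph decompositions using random shifts, *SPAA* 2013.
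12. B. Mohar, C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.
13. J. R. Munkres, *Elementary Differential Topology*, Princeton University Press, 1966.
14. E. Nevo, S. Tarabykin, Vertex spanning planar Laman graphs in triangulated surfaces, arXiv:2205.00558.
15. N. Robertson, P. D. Seymour, Graph minors VII: Disjoint paths on a surface, *J. Combin. Theory Ser. B* 45 (1988).
16. L. Schewe, Non-realizable minimal vertex triangulations of surfaces, arXiv:0801.2582.
17. A. Schrijver, Disjoint circuits of prescribed homotopies in a graph on a compact surface, *J. Combin. Theory Ser. B* 51 (1991), 127–159.
18. C. Thomassen, Five-coloring maps on surfaces, *J. Combin. Theory Ser. B* 59 (1993).
19. A. Newman, Linear embeddings of random complexes, arXiv:2212.09576.
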